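# Nonmonotonic magnetization of the finite Ising model at all temperatures: inequalities and transfer-matrix bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Using correlation inequalities, transfer matrices and the Lee–Yang theorem we study the mean absolute magnetization $M_L$ of the Ising model in a periodic cube of side $L$ in $d\ge2$ dimensions. For every temperature and every field $h>0$ we prove that $M_L$ is nonmonotonic in $L$. It approaches the bulk value from below, with a deviation $\exp[-L/\xi+O(\ln L)]$, where $\xi$ is the bulk correlation length. At $T_c$ we show, with no scaling assumption, that the relative size of the effect stays bounded away from zero in the critical limit, in particular for $d=3$. Under the standard finite-size scaling hypothesis we prove that the scaling function $h/M_L^\delta=f(x,y)$, with $x=hL^{\beta\delta/\nu}$ and $y=t/h^{1/\beta\delta}$, is nonmonotonic in $x$ for every $y$. This excludes the crossover to monotonic behaviour predicted by perturbative field theory.

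PACS: 05.50.+q, 05.70.Jk, 64.60.-i

## 1. Introduction

An extrapolation from finite lattices is reliable only if one knows from which side the bulk limit is approached. Chen, Dohm and Stauffer [1] studied this question for the equation of state of the three-dimensional Ising model. Their approximate $\varphi^4$ calculation gave a maximum of $f(x,y)$ as a function of $x$ at $y=-1$, $0$ and $1$, in agreement with their Monte Carlo data. At $y=1.6$ the calculated curve was monotonic, and they concluded that a crossover takes place above $T_c$.

Perturbative arguments predict exponentially small finite-size corrections in a massive phase [2,3]. Exponential upper bounds, with unspecified rates, are known at low temperatures [4] and follow for all $h>0$ from weak mixing [5]. Liu, Panis and Slade [6] compared zero-field correlations on the torus and on $\mathbb Z^d$. Watanabe [7] proved that the mean spin cannot decrease on passing to a covering graph, so that the mean spin on a torus is at most its bulk value.

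These results do not determine the sign of the deviation of $M_L$. Taking the modulus of the order parameter raises its mean, and this competes with the reduction caused by periodicity. What is needed is a lower bound on the reduction, and near $T_c$ it must be uniform in the correlation length.

In the present paper we derive such bounds. The modulus contributes an amount exponentially small in the volume, whereas the reduction is exponentially small only in the side. For $d\ge2$ the reduction therefore dominates in large systems. Section 2 treats fixed $T$ and $h$, Section 3 treats the scaling region, and Section 4 collects the results.

## 2. Lattice calculations

We consider spins $\sigma_i=\pm1$ in a periodic box $X$ with sides $N_1,\dots,N_d\ge1$ and Boltzmann weight

$$\exp\Big(J\sum_i\sum_{\alpha=1}^d\sigma_i\sigma_{i+e_\alpha}+h\sum_i\sigma_i\Big),\qquad J=1/T>0,\quad h>0. \tag{1}$$

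The partition function is $Z_X$, the mean spin is $m_X=\langle\sigma_0\rangle_X$, and $G_X(j)=\langle\sigma_0\sigma_j\rangle_X-m_X^2$. The Gibbs state on $\mathbb Z^d$ is unique for $h>0$, and we denote the bulk limits by $m$ and $G$. For the cube of volume $V=L^d$ we use the index $L$ and define

$$\Phi=V^{-1}\sum_i\sigma_i,\qquad M_L=\langle|\Phi|\rangle_L,\qquad w=w(h)=Vh\,m(h). \tag{2}$$

Thus $M_L$ is the magnetization of Ref. [1]. By the GHS inequality [8], $m_X$ and $m$ are increasing and concave in $h$. In particular $m(Kh)\le Km(h)$ for $K\ge1$.

*Doubling a side.* Let $X'$ be obtained from $X$ by replacing $N_1=N$ by $2N$. We regard a configuration on $X'$ as two configurations $\sigma^1_i=\sigma_i$ and $\sigma^2_i=\sigma_{i+Ne_1}$ on $X$, and add two independent copies $\sigma^3,\sigma^4$ of the system $X$. At each site we introduce the variables of Ellis and Monroe [9],

$$\begin{aligned}a&=\tfrac12(\sigma^1+\sigma^2+\sigma^3+\sigma^4),& b&=\tfrac12(\sigma^1+\sigma^2-\sigma^3-\sigma^4),\\ p&=\tfrac12(\sigma^1-\sigma^2+\sigma^3-\sigma^4),& q&=\tfrac12(-\sigma^1+\sigma^2+\sigma^3-\sigma^4).\end{aligned}\tag{3}$$

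This transformation is orthogonal, and $ab=pq=\frac12(\sigma^1\sigma^2-\sigma^3\sigma^4)$. Hence

$$\langle b_0\rangle=m_{X'}-m_X,\qquad \langle a_0b_0\rangle=\tfrac12\big[G_{X'}(Ne_1)+m_{X'}^2-m_X^2\big].\tag{4}$$

In the joint weight the field term is $2h\sum_i a_i$, and an ordinary bond contributes $J(a_ia_j+b_ib_j+p_ip_j+q_iq_j)$. On the bonds from layer $N-1$ to layer $0$ the copies 1 and 2 are exchanged. This exchanges $p$ and $q$, so these bonds contribute $J(a_ia_j+b_ib_j+p_iq_j+q_ip_j)$. All coefficients are positive.

The sixteen states of a site form two classes. If $\sigma^1\sigma^2\sigma^3\sigma^4=1$, one of $a,b,p,q$ equals $\pm2$ and the others vanish. Otherwise $(a,b,p,q)$ runs over the group of eight sign vectors with $abpq=1$. Every monomial has a nonnegative sum over each class separately. This is evident for the first class, and on the second class a monomial is a group character.

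We insert $b_0$, expand the weight and sum site by site. The result is a power series in $h$ with nonnegative coefficients, so

$$Z_{X'}Z_X^2\,(m_{X'}-m_X)\quad\text{is nonnegative and nondecreasing in }h.\tag{5}$$

Repeated doubling of all sides gives a special case of the inequality of Ref. [7],

$$m_X\le m_{X'}\le m.\tag{6}$$

For a quantitative version we insert $b_0(1-\kappa a_0)$ with $\kappa=\tanh2h$. The product $b(1-\kappa a)e^{2ha}$ equals $b$ on the first class and $b/\cosh 2h$ on the second. Expanding all the other exponentials again gives only nonnegative terms. Thus $\langle b_0\rangle\ge\kappa\langle a_0b_0\rangle$, and Eqs. (4) and (6) yield

$$m_{X'}-m_X\ge\tfrac12\tanh(2h)\,G_{X'}(Ne_1).\tag{7}$$

*The modulus.* We have

$$M_L-m_L=2\,\frac{Z_L(0)}{Z_L(h)}\,\big\langle|\Phi|e^{-Vh|\Phi|}\,1_{\Phi<0}\big\rangle_{h=0}.$$

Here $|\Phi|e^{-Vh|\Phi|}\le1/(eVh)$, and the event $\Phi<0$ has probability at most $1/2$ at $h=0$. Concavity gives $\ln[Z_L(h)/Z_L(0)]\ge Vhm_L/2$. Therefore

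$$0\le M_L-m_L\le\frac{e^{-Vhm_L/2}}{eVh}.\tag{8}$$

*Transfer matrix.* In the rest of this section $L$ is large, and $c,C$ are positive constants depending on $d,J,h$. We use two known results, both valid for all $J,h>0$.

First, Ott [10] proved that there are $\xi,A\in(0,\infty)$ with

$$G(j)\le e^{-|j_1|/\xi},\qquad G(ne_1)=[A+o(1)]\,n^{-(d-1)/2}e^{-n/\xi}.\tag{9}$$

Second, the mean spins at the centre of a cube of radius $n$ with plus and with minus boundary conditions differ by at most $Ce^{-cn}$ [5]. By monotone coupling, changing fixed spins at distance more than $n$ from a set $B$ changes the distribution on $B$ by at most $C|B|e^{-cn}$ in total variation. This weak mixing bound also holds in periodic systems with sides larger than $2n+2$.

Consider a cylinder $\mathbb Z\times\Lambda$ whose periodic cross-section $\Lambda$ has all sides between $L$ and $2L^2$. Let $\ell$ be the smallest side and $G_\Lambda$ the truncated correlation function. Weak mixing gives

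$$|G_\Lambda(j)-G(j)|\le Ce^{-c\ell}\quad(|j|_\infty\le\ell/4),\qquad G_\Lambda(j)\le Ce^{-c\ell}\quad(|j|_\infty>\ell/4).\tag{10}$$

The symmetric transfer matrix $\mathcal T$ is positive definite and has positive entries. Let $\lambda_0>\lambda_1\ge\dots$ be its eigenvalues and $v$ its normalized positive eigenvector. A layer configuration $\tau$ has probability $\pi(\tau)=v(\tau)^2$. We put

$$Q_n(\tau,\tau')=\frac{\mathcal T^n(\tau,\tau')}{\lambda_0^nv(\tau)v(\tau')}=1+R_n(\tau,\tau'),\qquad \rho_n=\max|R_n|.\tag{11}$$

The kernel $R_n$ is positive semidefinite. If kernels are multiplied with the weight $\pi$, then $R_{n+n'}=R_nR_{n'}=R_nQ_{n'}$ and $Q_n1=1$. Hence $\rho_n$ is nonincreasing and $\rho_{n+n'}\le\rho_n\rho_{n'}$.

We first bound $Q$, following an idea of Alexander [11]. Take $n_0=\lceil C\ln L\rceil$ and fix the layers $0$ and $2n_0$ to be $\tau$ and $\tau'$. The middle layer $\eta$ then has the distribution

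$$\pi(\eta)\,Q_{n_0}(\tau,\eta)\,Q_{n_0}(\eta,\tau')/Q_{2n_0}(\tau,\tau').$$

For $C$ large enough, weak mixing shows that this is within $1/4$ of $\pi$ in total variation. By Markov's inequality, the set where both factors $Q_{n_0}$ are at most 4 has $\pi$-probability at least $1/2$. Its conditional probability is therefore at least $1/4$, and it is also at most $16/Q_{2n_0}(\tau,\tau')$. Thus $Q_{2n_0}\le64$.

Now $R_{n+4n_0}(\tau,\tau')$ is the covariance of the functions $Q_{2n_0}(\tau,\cdot)$ and $Q_{2n_0}(\cdot,\tau')$ of two layers at distance $n$. Each function, and its negative, becomes increasing when 32 times the total spin of its layer is added. The FKG inequality, applied as in Ref. [12], bounds the modulus of the covariance by $32^2$ times the covariance of the two total spins. Equations (9) and (10) give

$$\rho_{n+4n_0}\le32^2|\Lambda|^2\big(e^{-n/\xi}+Ce^{-cL}\big).$$

We choose a fixed integer $k\ge1/(c\xi)$ and set $n+4n_0=\lfloor L/k\rfloor$. Then

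$$\rho_L\le\rho_{\lfloor L/k\rfloor}^{\,k}\le L^Ce^{-L/\xi}.\tag{12}$$

*Upper bound.* On a ring of $N\ge L$ layers, the distribution of one layer is proportional to $\pi(\tau)[1+R_N(\tau,\tau)]$, where $0\le R_N(\tau,\tau)\le\rho_L$. The mean spin therefore differs from that of the cylinder by at most $2\rho_L$.

Choose $W\in[L^2,2L^2)$ such that $W/L$ is a power of 2, and enlarge the sides of the cube from $L$ to $W$ one at a time. Each step changes the mean spin by at most $4\rho_L$, evaluated for the cross-section of that step. Since $m-m_W\le Ce^{-cW}$ by weak mixing,

$$m-m_L\le L^Ce^{-L/\xi}.\tag{13}$$

*Lower bound.* Let $X$ have sides $(L,W,\dots,W)$. In $X'$ the layers $0$ and $L$ have the joint distribution $\pi(\tau)\pi(\tau')Q_L(\tau,\tau')^2/z$, with $z\le(1+\rho_L)^2$. Setting $\varphi(\tau)=\tau_0-m_{X'}$, we obtain

$$zG_{X'}(Le_1)=\sum_{\tau,\tau'}\pi(\tau)\pi(\tau')\varphi(\tau)\varphi(\tau')\big[1+2R_L(\tau,\tau')+R_L(\tau,\tau')^2\big]\ge2G_\Lambda(Le_1).$$

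Indeed, the middle term equals $2G_\Lambda(Le_1)$. The other two kernels are positive semidefinite, the last by Schur's product theorem.

By Eq. (6) we have $m-m_L\ge m_{X'}-m_X$. Equations (7), (9), (10) and (12) then give

$$m-m_L\ge[\tanh2h-o(1)]\,G(Le_1).$$

Since $m_L\ge\tanh h$, the right-hand side of Eq. (8) is at most $e^{-cL^d}$. For $d\ge2$ this is negligible compared with $G(Le_1)$. Together with Eq. (13) we arrive at

$$[A\tanh2h-o(1)]\,L^{-(d-1)/2}e^{-L/\xi}\;\le\;m-M_L\;\le\;L^Ce^{-L/\xi}.\tag{14}$$

## 3. Calculations in the scaling region

The constants in Eq. (14) are not uniform near the critical point. We now find conditions for the inequality

$$M_L<(1-e^{-w/2})\,m,\tag{15}$$

which involves only the dimensionless quantities $M_L/m$ and $w$.

Suppose that Eq. (15) fails and that $w\ge1$. Equation (8) gives $Vhm_L\ge w-we^{-w/2}-1/e\ge w-2$. A second use of Eq. (8) gives $M_L-m_L\le me^{-w/2}$, so that

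$$m-m_L\le2me^{-w/2}.\tag{16}$$

We shall transport this bound to other fields, where it leads to a contradiction.

*Continuation in the field.* The idea of spreading decay estimates through the Lee–Yang half-plane goes back to Penrose and Lebowitz [13]. The even entire function $Z_X(z)$ is of exponential type and has only imaginary zeros $\pm i\theta_j$ [14]. Hadamard's factorization gives

$$|X|\,m_X(z)=\sum_j\frac{2z}{z^2+\theta_j^2}.\tag{17}$$

For $\operatorname{Re}z>0$ we have $|z^2+\theta^2|\ge(|z|^2+\theta^2)\cos(\arg z)$. With Eq. (6) this gives $|m_X(z)|\le m(|z|)/\cos(\arg z)$. By Vitali's theorem $m$ has an analytic continuation with the same bound.

Fix $\gamma>1$ and $K\ge1$. Let $F$ be the difference of two functions among $m$ and the $m_X$. Suppose that $|F|\le\epsilon\,m(h)$, with $\epsilon\le1$, on the interval $I=[31h/32,h]$.

In the sector $|\arg z|<\pi/2\gamma$, $|z|<2Kh$, we have $|F|\le4Km(h)/\cos(\pi/2\gamma)$. Let $\omega$ be the harmonic measure of $I$ in this sector slit along $I$. It is positive and depends only on $z/h$, $\gamma$ and $K$. The map $z\mapsto z^\gamma$ straightens the corner at the origin, and Hopf's lemma then gives $\omega(sh)\ge cs^\gamma$ for small $s$. The two-constants theorem [15] yields

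$$|F(sh)|\le C\,m(h)\,\epsilon^{\,c\min(s,1)^\gamma},\qquad0<s\le K.\tag{18}$$

Here $c$ and $C$ depend only on $\gamma$ and $K$.

*The critical isotherm.* Let $T=T_c$. Fix constants $\zeta,c_0>0$, and suppose that $L$, a field $h_1$ and an integer $k$ satisfy

$$m(h_1/2)\ge2^{-1/2}m(h_1),\qquad m(2^kh_1)\ge c_02^{\zeta k}m(h_1),\qquad c_0\le w(h_1)\le\tfrac14.\tag{19}$$

We verify these conditions below.

Put $u_j=2h^2/(h^2+\theta_j^2)$. Equation (17) gives $\sum_ju_j=Vhm_L\le w$ and

$$\frac{d\ln m_L}{d\ln h}=1-\frac{\sum_ju_j^2}{\sum_ju_j}\ge1-w.$$

This slope is at least $3/4$ for $h\le h_1$. Hence $m_L(h_1/2)\le2^{-3/4}m(h_1)$, and

$$m(h_1/2)-m_L(h_1/2)\ge(2^{-1/2}-2^{-3/4})\,m(h_1)>m(h_1)/10.\tag{20}$$

Now take $h=2^kh_1$. Then $m(h)\le2^km(h_1)$ and $c_0^22^{(1+\zeta)k}\le w(h)\le4^{k-1}$. On $I$ we have $w\ge(31/32)^2w(h)$.

Suppose that Eq. (15) fails at every field in $I$. For large $k$, Eq. (16) gives $m-m_L\le m(h)e^{-w(h)/4}$ on $I$. We apply Eq. (18) with $K=1$, $\gamma=1+\zeta/2$ and $s=2^{-k-1}$. Comparison with Eq. (20) gives

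$$1/10\le C\,2^k\exp(-c\,2^{\zeta k/2}).$$

This is false for a sufficiently large $k$ that depends only on $\zeta$ and $c_0$. We fix that $k$. Then Eq. (15) holds at some field in $I$, and at this field

$$M_L\le(1-\varepsilon)\,m,\qquad\varepsilon=\exp(-4^k/8),\qquad 1\le w\le4^{k-1}.\tag{21}$$

To verify Eq. (19) we use the bounds

$$ch^{1/3}\le m(h)\le Ch^{2\zeta},\qquad 0<h\le1,\tag{22}$$

which hold at $T_c$ for some $\zeta\in(0,1/6]$. The lower bound is from Ref. [16]. The upper bound is from Ref. [17] for $d=2$ and from Ref. [18] for $d\ge3$.

The sequence $-\log_2m(2^{-n})-\zeta n$ tends to infinity. Call $n$ a record if its term is at least as large as all earlier terms. At a record $n\ge k$, the field $h_1=2^{-n}$ satisfies the second condition in Eq. (19) for any $c_0\le1$.

If the first condition fails at a record $n$, then $n+1$ is also a record. Failure at all large records would therefore imply $m(2^{-n})\le C2^{-n/2}$, contrary to Eq. (22). So both conditions hold for infinitely many $n$. The largest $L$ with $w(h_1)\le1/4$ satisfies the third condition with $c_0=2^{-d-2}$. This proves Eq. (21) for infinitely many $L$, in every $d\ge2$.

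For $d=3$ we can treat all large $L$. Let $g(R)$ be the critical zero-field correlation at distance $R$ along an axis, and put $H_R=R^{-3}g(R)^{-1/2}$. Write $\chi_R$ and $\mathcal B_R$ for the sums of the zero-field correlation and of its square over a cube of radius $R$. We take from Li, Mei and Xia [19] the estimates

$$m(H_R)\asymp g(R)^{1/2},\qquad \mathcal B_R\asymp R^3g(R)^2,\qquad \chi_R\asymp R^3g(R),\qquad \frac{\chi_R}{R^2}\le C\frac{\chi_r}{r^2}\quad(r\le R).$$

Here $\asymp$ means equality up to bounded factors. The first three estimates rest on the bubble bound of Huang quoted there.

Since $\mathcal B_r\le\mathcal B_R$, the last three estimates give $c\,R/r\le g(r)/g(R)\le C(R/r)^{3/2}$. With $u=[g(r)/g(R)]^{1/2}$ it follows that $cu^3\le H_r/H_R\le Cu^5$. The fields $H_R$ tend to zero, and consecutive ones have bounded ratios. Interpolating between them, we obtain

$$cK^{1/5}\le m(Kh)/m(h)\le CK^{1/3},\qquad1\le K\le1/h.\tag{23}$$

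Given $L$, start at the field where $w=1/4$ and halve it repeatedly. By the upper bound in Eq. (23), the first condition in Eq. (19) is met after a bounded number of steps. The third condition then holds with a fixed $c_0$. The lower bound in Eq. (23) gives the second condition with $\zeta=1/5$, once $L$ is large. Thus in three dimensions Eq. (21) holds for every large $L$.

*Arbitrary temperature.* Let $\mu_L=\ln(\lambda_0/\lambda_1)$ be the inverse correlation length of the cylinder with cross-section $L^{d-1}$. Let $Y_L=\ln Z_L-V\psi$, where $\psi$ is the bulk limit of $V^{-1}\ln Z_L$. We show that for every $K>1$ there is a constant $C_K$, independent of $T$, $h$ and $L$, such that Eq. (15) holds whenever some $r\ge3$ satisfies

$$L\mu_L(h)\le r,\qquad L\mu_L(Kh)\ge4r,\qquad Y_L(Kh)\le r,\qquad w(h)\ge C_Kr.\tag{24}$$

Put $z_N=\sum_n(\lambda_n/\lambda_0)^N$. Positivity of the eigenvalues gives $Z_{X'}\le Z_X^2$ for every doubling, and hence $\ln Z_X\ge|X|\psi$ for every box. It follows that $\lambda_0^L\ge e^{V\psi}$ and $z_L\le e^{Y_L}$.

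Now let $X$ have sides $(2L,L,\dots,L)$, and set

$$\Delta=m_{X'}-m_X,\qquad S=2\ln Z_X-\ln Z_{X'}=2\ln z_{2L}-\ln z_{4L}.$$

Then $\ln z_{2L}\le S\le2\ln z_{2L}$ and $dS/dh=-4V\Delta$. Equation (24) gives

$$S(h)\ge\ln(1+e^{-2r})\ge\tfrac12e^{-2r},\qquad S(Kh)\le2e^{-L\mu_L(Kh)}z_L(Kh)\le2e^{-3r}.$$

Since $r\ge3$, we conclude that

$$4V\int_h^{Kh}\Delta(h')\,dh'\ge\tfrac14e^{-2r}.\tag{25}$$

Suppose that Eq. (15) fails at $h$, and write $w=w(h)$. Equations (6) and (16) give $\Delta(h)\le2m(h)e^{-w/2}$. The product $Z_{X'}Z_X^2$ involves $8V$ spins, so its logarithm changes by at most $w/4$ across $I$. By Eq. (5),

$$\Delta\le2m(h)e^{-w/4}\le m(h)e^{-w/8}\quad\text{on }I,$$

provided $w\ge6$. Equation (18) with $\gamma=2$ now bounds the left-hand side of Eq. (25) by $Cwe^{-cw}$, with constants depending only on $K$. This contradicts Eq. (25) if $C_K$ is large enough. Thus Eq. (24) implies Eq. (15).

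To apply this criterion to $f(x,y)$, let $L\to\infty$ at fixed $x=hL^{\beta\delta/\nu}$ and $y=t/h^{1/\beta\delta}$, where $t=(T-T_c)/T_c$. Here, and only here, we assume the usual finite-size scaling forms [1,20]. These consist of the hyperscaling relation $d\nu=\beta(\delta+1)$ and the limits

$$h/M_L^\delta\to f(x,y),\qquad h/m^\delta\to f_b(y),\qquad L\mu_L\to U(x,y),\qquad Y_L\to Y(x,y),\tag{26}$$

with $f(x,y)\to0$ as $x\to0$, and with bulk behaviour as $x\to\infty$:

$$f(x,y)\to f_b(y),\qquad x^{-\nu/\beta\delta}U(x,y)\to U_b(y),\qquad Y(x,y)=O(1).\tag{27}$$

The bulk functions $f_b$ and $U_b$ are finite, positive and continuous.

Fix any real $y$. Multiplying $h$ by $K$ at fixed $T$ and $L$ changes $(x,y)$ into $(Kx,yK^{-1/\beta\delta})$. Since $U_b(0)>0$, we can choose $K$ with

$$K^{\nu/\beta\delta}\,U_b(yK^{-1/\beta\delta})>8U_b(y).$$

Take $r=2U_b(y)x^{\nu/\beta\delta}$. For large $x$ the first three conditions in Eq. (24) hold strictly in the scaling limit. By hyperscaling, $w$ tends to $x^{1+1/\delta}f_b(y)^{-1/\delta}$, which is proportional to $r^d$. Since $d\ge2$, the fourth condition also holds for large $x$. Equation (15) gives

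$$f(x,y)\ge f_b(y)\Big[1-\exp\big(-\tfrac12x^{1+1/\delta}f_b(y)^{-1/\delta}\big)\Big]^{-\delta}>f_b(y),\qquad x\ge x_0(y).\tag{28}$$

## 4. Results and discussion

**All temperatures.** Equation (14) holds for every $d\ge2$, $T>0$ and $h>0$. Thus $M_L<m$ for all large $L$, and

$$\lim_{L\to\infty}L^{-1}\ln(m-M_L)=-1/\xi.\tag{29}$$

On the other hand $M_1=1>m$. In fact $M_L>m$ for any fixed $L$ sufficiently close to the critical point, where $m$ tends to zero. At fixed $T$ and $h$, and hence at fixed $y$, the quantity $h/M_L^\delta$ therefore starts below its bulk value, exceeds it, and returns to it from above. There is no temperature at which it is monotonic. Compared with Refs. [4,5,7], Eq. (14) supplies the sign of the deviation of $M_L$ and its exact exponential rate.

**The critical isotherm.** For $d=3$ and $T=T_c$ there is an $\varepsilon>0$ such that every sufficiently large cube has a field, with $L^3hm$ of order one, at which $M_L\le(1-\varepsilon)m$. The relative height of the peak found in Ref. [1] therefore stays bounded away from zero. The proof assumes neither critical exponents nor a scaling limit, and its three-dimensional input is the recent bulk estimates of Ref. [19]. The weaker input (22) gives the same statement for infinitely many $L$ in every $d\ge2$.

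**The scaling function.** Under the hypothesis (26)–(27), $f(x,y)$ starts from zero and approaches $f_b(y)$ from above for every real $y$, by Eq. (28). The crossover proposed in Ref. [1] is thus incompatible with standard finite-size scaling. This third result is conditional, since we have not proved that hypothesis.

There is no conflict with the simulations of Ref. [1], which were made only for $y\le1$. A heuristic estimate suggests why the peak is hard to see at larger $y$. The deviation should change sign where $w$ is comparable to $L/\xi$. For large $y$ one has $w\propto y^{-2\beta\delta}(L/\xi)^d$, so in three dimensions this happens at $L/\xi\propto y^{\beta\delta}$. The peak should then have a relative height of order $\exp(-{\rm const}\cdot y^{\beta\delta})$. It lies in the exponential tail, which, as noted in Ref. [1], perturbation theory around the zero mode does not describe.

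We have not determined the power of $L$ in the upper bound of Eq. (14), although the one-particle picture [3] suggests that the lower bound has the correct order. We have also not shown that the maximum is unique, and the line $h=0$ below $T_c$ is not covered.

In summary, the magnetization of the periodic Ising model in a field is nonmonotonic in the system size at every temperature. The effect survives the critical limit at $T_c$, and standard finite-size scaling forces it to survive at every value of $y$.
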